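# A short proof of the classification of maximal defect 2-blocks with dihedral defect groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koshitani, Lassueur, Tuvay and Yılmaz classified the 2-blocks of maximal defect with dihedral defect groups up to splendid Morita equivalence. We give a short proof. For each of the two difficult groups, $3.A_6$ and $3.A_7$, the equivalence comes from the Fitting decomposition of one explicit operator, and it is verified on the fixed points of involutions. The reduction modulo the odd core uses an elementary property of alternating forms in place of the Dade group.

## 1. Introduction

Throughout, $k$ is an algebraically closed field of characteristic $2$, groups are finite, and modules are finite-dimensional. Two blocks are *splendidly Morita equivalent*, written $A\sim B$, if a 2-permutation bimodule induces a Morita equivalence between them. We write $B_0(G)$ for the principal block of $kG$, and $O(G)$ for the largest normal subgroup of odd order.

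**Theorem** (Koshitani–Lassueur–Tuvay–Yılmaz [KLTY, Theorem 1.1]). *Let $G$ have a dihedral Sylow 2-subgroup of order $2^n\ge 8$. Every block of $kG$ of maximal defect is splendidly Morita equivalent to precisely one of the following, where $q$ is an odd prime power:*

- (a) $kD_{2^n}$;
- (b) $B_0(A_7)$, *provided* $n=3$;
- (c) $B_0(\mathrm{PSL}_2(q))$ *with* $(q-1)_2=2^n$;
- (d) $B_0(\mathrm{PSL}_2(q))$ *with* $(q+1)_2=2^n$;
- (e) $B_0(\mathrm{PGL}_2(q))$ *with* $(q-1)_2=2^{n-1}$;
- (f) $B_0(\mathrm{PGL}_2(q))$ *with* $(q+1)_2=2^{n-1}$.

*In each of (c)–(f), every admissible $q$ gives the same equivalence class.*

### Previous work

Koshitani and Lassueur [KL] proved the theorem for principal blocks. To my knowledge, [KLTY] contains the only proof of the general case. Its main difficulty, as its authors stress, is the treatment of the faithful blocks of $3.A_6$ and $3.A_7$.

For these blocks, [KLTY] constructs Morita equivalences at all nontrivial 2-subgroups, using fusion systems and Brauer pairs of bimodules. It glues them into stable equivalences and then finds the images of the simple modules, with the help of computer calculations. Its reduction modulo $O(G)$ uses the sources in Fong's second reduction, Feit's theorem on algebraic modules, and the structure of the Dade group.

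### What is new

The theorem is unchanged. The following three arguments are new.

1. For $3.A_6$, the bimodule is the generalized kernel of the adjacency operator of a graph. The local calculation takes place on five vertices (§3).
2. For $3.A_7$, the bimodule is cut out of the group algebra by a sum of seven group elements. The local calculation takes place in a group of order $9$ (§4).
3. A dihedral group preserving an alternating form in odd characteristic preserves a maximal isotropic subspace. Hence the odd core can be made central using idempotents fixed by a Sylow 2-subgroup, and each step is visibly splendid (§5).

No gluing theorem, fusion system, Brauer pair, endo-permutation module or computer calculation is needed, and no result of [KLTY] is used.

### Quoted results

Besides textbook modular representation theory [L2], we use the odd order theorem [FT], the Gorenstein–Walter theorem [GW], and Alperin's theorem on isomorphic blocks [Al]. We also use Schur multipliers and a few entries of the character tables in [At, ABC]. These facts are stated where they are needed.

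With these tools we show that every block in question is equivalent to one in the list. The comparison of the listed principal blocks with each other is quoted, as it is in [KLTY]:

**Theorem P** (part of [KL, Theorem 1.1]). *For fixed $n\geq 3$, two blocks in the list (a)–(f) are splendidly Morita equivalent if and only if they belong to the same item.*

## 2. Elementary tools

A $(kH,kG)$-bimodule is a $k[H\times G]$-module via $(h,g)m=hmg^{-1}$. A module is a *2-permutation module* if its restriction to a Sylow 2-subgroup is a permutation module. This property passes to direct summands, and $\sim$ is an equivalence relation.

If $G$ and $G'$ share a Sylow 2-subgroup $P$, then an isomorphism of block algebras $B\to B'$ sending $u1_B$ to $u1_{B'}$ for all $u\in P$ gives $B\sim B'$. We say that such an isomorphism *respects $P$*. Recall also that a block has maximal defect if and only if it has a module of odd dimension.

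Write $U\simeq V$ if $U$ and $V$ are isomorphic after their projective summands are deleted. Write $U=\ker\phi^\infty\oplus\operatorname{im}\phi^\infty$ for the Fitting decomposition of an endomorphism $\phi$ of $U$.

The *Brauer quotient* at an involution $t$ is the additive functor
$$U(t)=\ker(1+t)/\operatorname{im}(1+t).$$
For a permutation module we have $(k\Omega)(t)=k[\Omega^t]$. A homomorphism of permutation modules induces the map obtained by deleting the non-fixed rows and columns from its matrix. A 2-permutation module with $U(t)=0$ for every involution $t$ is projective, because a Sylow 2-subgroup permutes a basis freely. By additivity, the Brauer quotient carries the Fitting decomposition of $\phi$ to that of $\phi(t)$.

The next three lemmas are variants of known facts. In particular, Lemma 3(a) is Linckelmann's socle argument [L1].

**Lemma 1.** *Let $\alpha:U\to V$ and $\beta:V\to U$ be homomorphisms of 2-permutation modules. If $\alpha(t)$ and $\beta(t)$ are bijective for every involution $t$, then $U\simeq V$.*

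*Proof.* The summands $\ker(\beta\alpha)^\infty$ and $\ker(\alpha\beta)^\infty$ have zero Brauer quotients, so they are projective. The map $\alpha$ restricts to an isomorphism $\operatorname{im}(\beta\alpha)^\infty\to\operatorname{im}(\alpha\beta)^\infty$. ∎

**Lemma 2.** *Let $P\neq1$ be a self-normalizing Sylow 2-subgroup of $H$. Let $T$ be a $kH$-module of odd dimension with $T|_P$ indecomposable. If a $kH$-module $U$ satisfies $U|_P\simeq T|_P$, then $U\simeq T$.*

*Proof.* Delete the projective summands of $U$. Every remaining indecomposable summand is non-projective on $P$, so there is just one. Now $U$ and $T$ are indecomposable of odd dimension, so they have vertex $P$. Both have Green correspondent $T|_P$. ∎

**Lemma 3.** *Let $X$ be a $(kH,kG)$-bimodule that is projective on each side.*

(a) *If $X$ has no nonzero projective bimodule summand and $S$ is a simple $kG$-module, then $X\otimes_{kG}S$ has no nonzero projective summand.*

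(b) *Let $A$ and $B$ be blocks of $kG$ and $kH$ of positive defect, with simple modules $S_1,\dots,S_l$ and $T_1,\dots,T_l$. Suppose that their Cartan matrices agree in these numberings. If $X$ is a 2-permutation bimodule and $X\otimes_{kG}S_i\simeq T_i$ for all $i$, then $A\sim B$.*

*Proof.* (a) A module over a group algebra has no nonzero projective summand if and only if the socle of the algebra annihilates it. Applied to $H\times G$, this gives
$$\operatorname{soc}(kH)\,X\operatorname{soc}(kG)=0.$$
Since $X$ is projective on the right, the elements of $X$ annihilated by $\operatorname{soc}(kG)$ are those of $X\operatorname{rad}(kG)$. So $\operatorname{soc}(kH)X\subseteq X\operatorname{rad}(kG)$, and $\operatorname{soc}(kH)$ annihilates $X\otimes_{kG}S$.

(b) Replace $X$ by $1_BX1_A$ and delete its projective bimodule summands. This preserves the hypotheses. By (a), the exact functor $\Phi=X\otimes_A-$ now sends $S_i$ to $T_i$. Hence it preserves composition length and is faithful.

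Write $\mathcal P(S)$ for the projective cover of $S$. The projective module $\Phi\mathcal P(S_i)$ maps onto $T_i$, so it has $\mathcal P(T_i)$ as a summand. These two modules have the same length, so they are isomorphic. The maps
$$\operatorname{Hom}_A(\mathcal P(S_i),\mathcal P(S_j))\longrightarrow\operatorname{Hom}_B(\mathcal P(T_i),\mathcal P(T_j))$$
induced by $\Phi$ are injective, hence bijective because the Cartan matrices agree. Thus $\Phi$ is an equivalence on projective modules, and therefore a Morita equivalence. ∎

In the next two sections, $G$ is a triple cover with centre $Z$. We fix either of the two faithful characters $\zeta:Z\to k^\times$, with idempotent $e\in kZ$. Central extensions of $S_4$ and $\mathrm{GL}_3(2)$ by a group of order $3$ split, since their multipliers and abelianizations are 2-groups. So subgroups of $G/Z$ of these two types lift to $G$.

## 3. The triple cover of $A_6$

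**Proposition 4.** *Let $G=3.A_6$ and $H=\mathrm{GL}_3(2)\cong\mathrm{PSL}_2(7)$. Then $kGe$ is a block, and $kGe\sim B_0(H)$.*

*Proof.* Identify a Sylow 2-subgroup of $G$ with the upper unitriangular subgroup $P\cong D_8$ of $H$. Let $z$ be its central involution. Then $C_H(z)=P$, and so $N_H(P)=P$.

**Step 1: the simple modules agree on $P$, up to projectives.**

Let $V$ be the natural $kH$-module. The simple $B_0(H)$-modules are $T_1=V$, $T_2=V^*$ and $T_3=k$. Also $V\otimes V^*\simeq k$, since the trace-zero matrices form the projective Steinberg module.

By [At, ABC], $kGe$ is a single block with three simple modules. Their Brauer characters vanish on non-central 3-elements. The values on the identity and on the two classes of elements of order $5$ are as follows, where $\tau,\tau'=(1\pm\sqrt5)/2$:

| | $1$ | $5A$ | $5B$ |
|---|---|---|---|
| $S_1$ | $3$ | $\tau$ | $\tau'$ |
| $S_2$ | $3$ | $\tau'$ | $\tau$ |
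| $S_3$ | $9$ | $-1$ | $-1$ |

Both $kGe$ and $B_0(H)$ have Cartan matrix
$$\begin{pmatrix}3&2&1\\2&3&1\\1&1&2\end{pmatrix}.$$
Comparing Brauer characters, including their values on $Z$, shows that $S_2$ is the Frobenius twist of $S_1^*$ and that $S_3\cong S_1^*\otimes S_2^*$.

Every faithful 3-dimensional $kP$-module is $V|_P$ or $V^*|_P$. To see this, write two generating involutions of $P$ in triangular form as $1+\nu$ and $1+\nu'$, where
$$\nu=aE_{12}+bE_{23}+cE_{13},\qquad \nu'=a'E_{12}+b'E_{23}+c'E_{13}.$$
They are non-commuting involutions, so $ab=a'b'=0$ and $ab'\ne a'b$. Up to interchanging them, $b=a'=0$ and $ab'\ne0$. Take $v\in\ker\nu$ with nonzero third coordinate. In the basis $\nu\nu'v,\ \nu'v,\ v$ we have $\nu=E_{12}$ and $\nu'=E_{23}$. This leaves two modules, which are dual to each other and defined over $\mathbb F_2$.

Since $G$ is quasisimple, $P$ is faithful on $S_1$. Interchanging $S_1$ and $S_2$ if necessary, we obtain $S_1|_P\cong V|_P$. Then $S_2|_P\cong V^*|_P$ and $S_3|_P\cong(V^*\otimes V)|_P\simeq k$. Thus
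$$S_i|_P\simeq T_i|_P\qquad(i=1,2,3).\tag{1}$$
(The case $i=3$ also appears in [LM].)

**Step 2: a graph.**

Let $Q_1,Q_2$ be the two four-subgroups of $P$. Their normalizers in $H$ and in $A_6$ are isomorphic to $S_4$. So there are subgroups $P<J_i\le H$ and $P<J_i'\le G$, each isomorphic to $S_4$ with normal four-group $Q_i$.

There is an isomorphism $J_i\to J_i'$ that is the identity on $P$. Indeed, by Sylow's theorem some isomorphism preserves $P$, and every automorphism of $P$ preserving $Q_i$ is inner. Let $K_i\le H\times G$ be the graph of such an isomorphism. Then
$$K_1\cap K_2=D:=\{(u,u):u\in P\}.$$

Put $\Omega=(H\times G)/D$, and call the three-element sets $\gamma K_i/D$, for $\gamma\in H\times G$, *triangles*. Each point lies in two triangles, one for each $i$, which meet only in that point. Join two distinct points if they lie in a common triangle. The adjacency operator $\theta$ sends a point to the sum of its four neighbours. Define
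$$X=\ker\theta^\infty\subseteq k\Omega,$$
and let $\pi:k\Omega\to X$ be the Fitting projection. Then $X$ is a 2-permutation $(kH,kG)$-bimodule. It is projective on each side, since $H$ and $G$ each act freely on $\Omega$.

**Step 3: the fixed points of an involution $t\in H\times G$.**

Call a point of $\Omega^t$ *central* if $t$ is the central involution of its stabilizer. We use three observations.

- The group $S_4$ acts on the three cosets of $D_8$ with kernel its normal four-group. An involution outside the kernel fixes just one coset.
- An involution in the kernel is central in exactly one of the three point stabilizers.
- The involution $z$ lies in both $Q_1$ and $Q_2$. Every other involution of $P$ lies in exactly one of them.

It follows that both triangles through a central point are fixed pointwise, and contain no other central point. A non-central fixed point lies in exactly one pointwise fixed triangle and has no fixed neighbours outside it. That triangle contains a central point.

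So every component of the graph $\Omega^t$ is a *bow tie*: two triangles $\{c,a,a'\}$ and $\{c,b,b'\}$ meeting in a central point $c$. The operator $\theta(t)$ is the adjacency operator of $\Omega^t$. It kills the sum of the five vertices of a bow tie, and it acts on the complementary subspace of coefficient sum zero by
$$\begin{aligned}a+a'&\mapsto a+a', & c+a&\mapsto (c+a)+(b+b'),\\ b+b'&\mapsto b+b', & c+b&\mapsto (c+b)+(a+a').\end{aligned}$$
This action is invertible. Therefore *the sums of the bow ties form a basis of $X(t)$, and $\pi(t)$ sends each fixed point to the sum of its bow tie.*

**Step 4: $X$ preserves restrictions to $P$, up to projectives.**

Let $\Omega_0=(P\times G)/D$, so that $k\Omega_0\cong kG$ as a $(kP,kG)$-bimodule. We claim that, for each involution $t=(u,g)\in P\times G$, every bow tie in $\Omega^t$ contains exactly one point of $\Omega_0$.

We may assume $\Omega^t\neq\emptyset$, so that $u$ is an involution. Define a graph on $H/P$ in the same way, using $J_1$ and $J_2$. The argument of Step 3 shows that $(H/P)^u$ is a union of bow ties. There is only one, since $C_H(z)=P$ allows only one central point. It contains the coset $P$, since $u\in P$.

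The projection $\Omega\to H/P$ preserves central points and maps triangles bijectively to triangles of the same type. Hence it maps every bow tie of $\Omega^t$ bijectively onto $(H/P)^u$. Its fibre over the coset $P$ is $\Omega_0$, and the claim follows.

Consider the $k[P\times G]$-homomorphisms $k\Omega_0\to X$ and $X\to k\Omega_0$ given by $\pi$ and by coordinate projection. By Step 3 and the claim, they induce mutually inverse maps on the Brauer quotients at every involution. Lemma 1 gives $X\simeq kG$ as $(kP,kG)$-bimodules. Together with (1), this yields
$$(X\otimes_{kG}S_i)|_P\simeq S_i|_P\simeq T_i|_P.$$
Each $T_i|_P$ is uniserial of odd dimension. So $X\otimes_{kG}S_i\simeq T_i$ by Lemma 2, and Lemma 3(b) finishes the proof. ∎

## 4. The triple cover of $A_7$

Let $G=3.A_7$. By [At, ABC], the simple $kGe$-modules have dimensions $15,6,24,24$. The last two are projective. The first two, $S_1$ and $S_2$, are the simple modules of a block $A$ with Cartan matrix
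$$\begin{pmatrix}4&2\\2&3\end{pmatrix}.$$
The group algebra of $S_4$ is a single block with the same Cartan matrix. Its simple modules are $T_1=k$ and a module $T_2$ of dimension $2$.

**Proposition 5.** $A\sim kS_4=B_0(\mathrm{PGL}_2(3))$.

*Proof.* **Step 1: the bimodule.**

Let $J\cong S_4$ be a lift to $G$ of the stabilizer in $A_6\le A_7$ of the partition $12|34|56$. For each of the three pairs $I$ in this partition, let $N_I\le G$ be the preimage of the alternating group on $I\cup\{7\}$. It has order $9$. The stabilizer $P_I$ of $I$ in $J$ has order $8$ and acts nontrivially on $N_I/Z$. By coprime action,
$$N_I=Z\times C_I,\qquad\text{where } C_I=[N_I,P_I].$$
The group $J$ permutes the three subgroups $C_I$. Let $\varepsilon_I$ be the idempotent $\sum_{c\in C_I}c$, and put
$$x=\varepsilon_{12}+\varepsilon_{34}+\varepsilon_{56}.$$

Since $x$ commutes with $J$, Fitting's lemma shows that $x^mkG$ is a direct summand of the $(kJ,kG)$-bimodule $kG$ for large $m$. Delete its projective bimodule summands and call the result $X$. This is a 2-permutation bimodule, projective on each side. For every $kG$-module $S$, the module $X\otimes_{kG}S$ is a summand of $S|_J$, and $X\otimes_{kG}S\simeq x^mS$.

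**Step 2: the image of $S_1$.**

Let $H\cong\mathrm{GL}_3(2)$ be a subgroup of $G$. The module $e\,k[G/H]$ has dimension $15$, so the list of simple dimensions shows that it is $S_1$. In particular, $S_1$ is a 2-permutation module.

Let $t\in J$ be an involution. Its fixed points in $\{1,\dots,7\}$ form $I\cup\{7\}$ for one of the three pairs $I$. So $t$ centralizes $N_I$, and centralizes no non-identity element of $C_{I'}$ for $I'\ne I$. The part of $x$ supported on $C_G(t)$ is therefore $\varepsilon_I+1+1=\varepsilon_I$. The other terms come in pairs $c+tct$, which act as zero on a Brauer quotient at $t$. Thus $x$ acts on $S_1(t)$ as $\varepsilon_I$.

Each of $G$ and $H$ has one class of involutions, with centralizers of order $72$ and $8$ respectively. Hence $C_G(t)$ is transitive on $(G/H)^t$ with stabilizers of order $8$, and $N_I$ acts regularly on these nine points. So $S_1(t)\cong e\,kN_I$ as a $kN_I$-module, and $\varepsilon_I$ has rank one on it. Consequently
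$$\dim\,(x^mS_1)(t)=1\quad\text{for every involution }t\in J.$$

Let $P$ be a Sylow 2-subgroup of $J$, and choose a basis of $x^mS_1$ permuted by $P$. Each involution of $P$ fixes exactly one basis element. The element fixed by the central involution is fixed by all of $P$, so $P$ permutes the other elements freely. Thus $(x^mS_1)|_P\simeq k$. Lemmas 2 and 3(a) now give $X\otimes_{kG}S_1\cong T_1$.

**Step 3: the image of $S_2$.**

Put $W=X\otimes_{kG}S_2$, so that $\dim W\le6$. By the Cartan matrix, the projective $kJ$-module $X\otimes_{kG}\mathcal P(S_2)$ is filtered by two copies of $k$ and three copies of $W$. Hence $8$ divides $2+3\dim W$, which forces $\dim W=2$. Every nonzero projective $kJ$-module has $T_2$ as a composition factor, so $W\cong T_2$. Lemma 3(b) finishes the proof. ∎

## 5. Making the odd core central

The following argument is a form of Fong's reduction [F], carried out one chief factor at a time. The use of the commutator form in Clifford theory is classical; see [I].

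**Proposition 6.** *Let $G$ have a dihedral Sylow 2-subgroup $P$, and let $B$ be a block of $kG$ of maximal defect. Then $B$ is splendidly Morita equivalent to a block of maximal defect of a group $\widetilde G$ with Sylow 2-subgroup $P$ and with $O(\widetilde G)$ central.*

*Proof.* Put $Z=O(Z(G))$ and use induction on $|G:Z|$. We may assume $O(G)\ne Z$. Choose a minimal normal subgroup $K/Z$ of $G/Z$ inside $O(G)/Z$. Groups of odd order are soluble [FT], so $K/Z$ is a vector space over $\mathbb F_r$ for an odd prime $r$.

Let $\lambda:Z\to k^\times$ be the character by which $Z$ acts on $B$, with idempotent $e_\lambda$. Then
$$\beta(xZ,yZ)=\lambda([x,y])$$
is a $G$-invariant alternating form on $K/Z$, possibly degenerate, with values in the $r$-th roots of unity.

**Step 1: there is a $P$-invariant subspace $W$ with $W=W^\perp$.**

Write $P=\langle s,c\rangle$ with $s^2=1$ and $scs=c^{-1}$. Choose $W$ maximal among the $P$-invariant subspaces with $W\subseteq W^\perp$. Suppose $W\neq W^\perp$. Since $r$ is odd, there is a vector $v\in W^\perp\setminus W$ with $sv=\pm v$. For every $i$,
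$$\beta(v,c^iv)=\beta(sv,sc^iv)=\beta(v,c^{-i}v)=\beta(c^iv,v)=\beta(v,c^iv)^{-1},$$
so $\beta(v,c^iv)=1$. Then $W$ and the vectors $c^iv$ span a larger $P$-invariant isotropic subspace, a contradiction.

**Step 2: a primitive idempotent fixed by $P$.**

Let $N\le K$ be the preimage of $W$. The algebra $kNe_\lambda$ is commutative and semisimple. Its primitive idempotents $e_\mu$ correspond to the linear characters $\mu$ of $N$ extending $\lambda$, and $P$ permutes them.

Take a $B$-module $U$ of odd dimension. Since $U=\bigoplus_\mu e_\mu U$, there is a $P$-fixed idempotent $\varepsilon=e_\mu$ with $\dim\varepsilon U$ odd. As $W=W^\perp$, every $x\in K\setminus N$ moves $\mu$, so $\varepsilon x\varepsilon=0$. Thus $\varepsilon\,kK\varepsilon=k\varepsilon$, and $\varepsilon$ is primitive in the semisimple algebra $kK$.

**Step 3: a new group.**

Let $f$ be the block idempotent of $kK$ with $f\varepsilon=\varepsilon$, and let $T\geq KP$ be its stabilizer in $G$. The algebra $E=\varepsilon\,kG\varepsilon$ is graded by $G/K$, with components $\varepsilon\,kKg\varepsilon$. If $g\notin T$, this component is zero. If $g\in T$, then $g\varepsilon g^{-1}$ is conjugate to $\varepsilon$ in $kK$, so $ag$ commutes with $\varepsilon$ for some unit $a\in kK$. The component is then spanned by the unit $\varepsilon ag$ of $E$. Hence $E$ is a twisted group algebra of $T/K$.

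Let $G_1$ be the group of homogeneous units of $E$ whose left multiplication on $E$ has determinant $1$. It is a central extension of $T/K$ by the group $Z_1$ of $|T:K|$-th roots of unity in $k$, which has odd order. Since $\operatorname{Hom}(P,k^\times)=1$, it contains $P\varepsilon\cong P$ as a Sylow 2-subgroup. The inclusion $G_1\subseteq E$ identifies $E$ with the direct factor of $kG_1$ belonging to the character $Z_1\hookrightarrow k^\times$.

**Step 4: the equivalence.**

The sum of the distinct $G$-conjugates of $f$ is a central idempotent of $kG$ that does not annihilate $B$. So it acts as the identity on $B$. It lies in $kG\,\varepsilon\,kG$, whence $B\varepsilon B=B$. Therefore $B\varepsilon$ induces a Morita equivalence between $B$ and $B_1=\varepsilon B\varepsilon$.

The algebra $B_1$ is an indecomposable direct factor of $E$, so it is a block of $kG_1$. The equivalence is splendid, because the restriction of $B\varepsilon$ to $P\times P$ is a summand of $kG$. The $B_1$-module $\varepsilon U$ has odd dimension, so $B_1$ has maximal defect. Finally,
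$$|G_1:O(Z(G_1))|\le|T:K|<|G:Z|,$$
and induction applies. ∎

## 6. Proof of the theorem

Let $B$ be a block of $kG$ of maximal defect, and let $P$ be a Sylow 2-subgroup of $G$. By Proposition 6 we may assume that $O(G)$ is central. Then $B$ is a block of a twisted group algebra $E=kGe_\lambda$ of $L=G/O(G)$, where $\lambda$ is a linear character of $O(G)$.

By the Gorenstein–Walter theorem ([GW]; see [KL, §2.4] for this form), $L$ is one of
$$P,\qquad A_7,\qquad \mathrm{PSL}_2(q)\rtimes C_d,\qquad \mathrm{PGL}_2(q)\rtimes C_d,$$
where $q$ and $d$ are odd and $C_d$ is a group of field automorphisms. Unless $L$ is $P$, $S_4$ or $A_7$, it therefore has a simple normal subgroup $L_0=\mathrm{PSL}_2(q)$ with $L/L_0$ cyclic.

**The possible twists.** The group $H^2(L,k^\times)$ is the odd part of the Schur multiplier. It has order $3$ for $A_6\cong\mathrm{PSL}_2(9)$ and for $A_7$. It is trivial for $P$, for $S_4$, and for the simple groups $\mathrm{PSL}_2(q)$ with $q\ne9$ odd [At].

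When $L_0$ is defined, restriction $H^2(L,k^\times)\to H^2(L_0,k^\times)$ is injective. This follows from the inflation–restriction sequence, because $L_0$ is perfect and $L/L_0$ is cyclic. Only $L=\mathrm{PGL}_2(9)$ remains. Here $H^2(L,k^\times)$ is a 3-group, so it embeds in the $\mathbb F_9^\times$-invariants of $H^2(\mathbb F_9,k^\times)\cong\operatorname{Hom}(\Lambda^2\mathbb F_9,k^\times)$. These invariants are trivial, since a generator of $\mathbb F_9^\times$ has determinant $-1$ over $\mathbb F_3$.

Consequently $E$ is isomorphic, as an $L$-graded algebra, to one of the following:

- the group algebra $kL$;
- an algebra $k[3.L]e$ as in §§3–4, with $L=A_6$ or $A_7$.

A graded isomorphism respects $P$, because two homomorphic lifts of $P\le L$ to the homogeneous units differ by an element of $\operatorname{Hom}(P,k^\times)=1$. In the second case, Propositions 4 and 5 place $B$ in item (d) with $q=7$ or item (f) with $q=3$.

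**The untwisted case.** We may now assume $B=kLb$ for a block idempotent $b$. Write $C_L(P)=Z(P)\times C$ with $|C|$ odd. If $L$ is $P$, $S_4$ or $A_7$, then $C=1$. Otherwise $P\cap L_0$ contains a four-group, which is self-centralizing in $\mathrm{PSL}_2(q)$. Then $C\cap L_0=1$, so $C$ embeds in the cyclic group $L/L_0$.

In every case, each simple $kC$-module is the restriction of a linear character $\chi:L\to k^\times$. The automorphisms $g\mapsto\chi(g)g$ of $kL$ therefore permute the blocks of $kC_L(P)$ transitively. They fix $P$ pointwise and commute with the Brauer homomorphism
$$\operatorname{Br}_P:Z(kL)\to Z(kC_L(P)).$$

Let $b_0$ be the principal block idempotent. Both $\operatorname{Br}_P(b)$ and $\operatorname{Br}_P(b_0)$ are nonzero, since both blocks have maximal defect. So the image $b'$ of $b$ under one of these automorphisms satisfies $\operatorname{Br}_P(b'b_0)\ne0$. Thus $b'=b_0$ and $B\sim B_0(L)$.

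It remains to remove the field automorphisms. Alperin's theorem ([Al]; see [KL, §2.2] for this form) says that $B_0(L)\sim B_0(L_1)$ whenever $L_1\trianglelefteq L$, the quotient $L/L_1$ is soluble of odd order, and $L=L_1C_L(P)$. For $L=L_1\rtimes C_d$ in the list above, the last condition follows from the Frattini argument, because $\operatorname{Aut}(P)$ is a 2-group.

Hence $B$ is splendidly Morita equivalent to the principal block of $P$, $A_7$, $\mathrm{PSL}_2(q)$ or $\mathrm{PGL}_2(q)$, with Sylow 2-subgroups of order $2^n$. These are exactly the blocks (a)–(f). Theorem P gives the uniqueness of the item and the independence of $q$. ∎

## References

- **[Al]** J. L. Alperin, *Isomorphic blocks*, J. Algebra 43 (1976), 694–698.
- **[At]** J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and R. A. Wilson, *Atlas of Finite Groups*, Oxford University Press, 1985.
- **[ABC]** C. Jansen, K. Lux, R. Parker and R. Wilson, *An Atlas of Brauer Characters*, Oxford University Press, 1995.
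- **[FT]** W. Feit and J. G. Thompson, *Solvability of groups of odd order*, Pacific J. Math. 13 (1963), 775–1029.
- **[F]** P. Fong, *On the characters of $p$-solvable groups*, Trans. Amer. Math. Soc. 98 (1961), 263–284.
- **[GW]** D. Gorenstein and J. H. Walter, *The characterization of finite groups with dihedral Sylow 2-subgroups, I–III*, J. Algebra 2 (1965).
- **[I]** I. M. Isaacs, *Characters of solvable and symplectic groups*, Amer. J. Math. 95 (1973), 594–635.
- **[KL]** S. Koshitani and C. Lassueur, *Splendid Morita equivalences for principal 2-blocks with dihedral defect groups*, Math. Z. 294 (2020), 639–666; arXiv:1712.09274.
- **[KLTY]** S. Koshitani, C. Lassueur, İ. Tuvay and D. Yılmaz, *Maximal defect 2-blocks with dihedral defect groups up to splendid Morita equivalence*, arXiv:2611.22560 (2026).
- **[LM]** C. Lassueur and N. Mazza, *Endotrivial modules for the Schur covers of the symmetric and alternating groups*, arXiv:1503.04562.
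- **[L1]** M. Linckelmann, *Stable equivalences of Morita type for self-injective algebras and $p$-groups*, Math. Z. 223 (1996), 87–100.
- **[L2]** M. Linckelmann, *The Block Theory of Finite Group Algebras*, Vols. 1–2, Cambridge University Press, 2018.
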